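\documentclass{amsart}
\usepackage{amsthm,amssymb,amsmath,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\ch}{\mathcal{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\rank}{rank}

\title{On-line list coloring and the local lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By the local lemma of Erd\H{o}s and Lov\'asz, an $r$-uniform hypergraph of maximum degree $\Delta$ can be colored from lists of size $O(\Delta^{1/(r-1)})$. The argument needs all the lists in advance. We prove that the bound survives when an adversary discloses the lists on-line: the paint number is at most $\lceil 5\Delta^{1/(r-1)}\rceil$. This is best possible up to the constant. It is a case of a general local lemma for the painting game, which also gives on-line versions of the classical bounds for balanced, frugal, star, acyclic and nonrepetitive colorings. In particular, every path can be painted nonrepetitively from lists of size $8$. In the proofs, dimensions of spaces of polynomials take the place of probabilities.
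\end{abstract}

\maketitle

\section{Preliminaries}

\subsection{Hypergraphs, obstacles and patterns}

A \emph{hypergraph} $\ch$ is a collection of subsets, its \emph{edges}, of a finite set $V$. It is an \emph{$r$-graph} if all edges have size $r$. Its \emph{maximum degree} is the largest number of edges containing one vertex. Maximum degrees are always assumed to be positive. A graph is \emph{$d$-degenerate} if its vertices can be ordered so that each has at most $d$ earlier neighbors.

It will be convenient to use rational numbers as colors, so a \emph{coloring} is a function $\phi:V\to\Q$. It is \emph{proper} for $\ch$ if no edge is monochromatic. Other requirements on colorings are expressed as follows.

\begin{definition}
An \emph{obstacle} is a pair $A=(S_A,Z_A)$, where $\emptyset\ne S_A\subseteq V$ and $Z_A\subseteq\Q^{S_A}$. The set $S_A$ is its \emph{support}. A coloring $\phi$ \emph{hits} $A$ if $\phi|_{S_A}\in Z_A$, and it \emph{avoids} a family $\A$ of obstacles if it hits none of them. All families of obstacles are finite.
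\end{definition}

Given disjoint non-empty sets $B_1,\dots,B_b\subseteq V$, the \emph{pattern} with \emph{blocks} $B_1,\dots,B_b$ is the obstacle with support $\bigcup_i B_i$ that is hit when every block is monochromatic. We identify an edge of a hypergraph with the pattern having this edge as its only block.

\subsection{Lists given in advance and lists given on-line}

The \emph{list chromatic number} $\chi_\ell(\ch)$ is the least $k$ such that, whenever each vertex is given a list of $k$ colors, some proper coloring uses at each vertex a color from its list.

Schauz~\cite{schauz1} and Zhu~\cite{zhu} introduced an on-line version, the \emph{painting game}. We state it for a family $\A$ of obstacles and a function $k:V\to\{1,2,\dots\}$. There are two players, Lister and Painter, and initially no vertex is colored. In round $i=1,2,\dots$ Lister offers the color $i$ to a non-empty set $X_i$ of uncolored vertices. Painter gives this color to some of them, irrevocably, and \emph{refuses} the others. Lister wins as soon as a vertex $v$ has been refused $k(v)$ times. Otherwise all vertices are eventually colored, and Painter wins if the coloring avoids $\A$.

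The \emph{paint number} $\chi_P(\A)$ is the least constant $k$ for which Painter has a winning strategy. Lister may fix lists beforehand and offer their colors one at a time, so for every hypergraph with edges of size at least $2$ we have $\chi_\ell(\ch)\le\chi_P(\ch)$. Duraj, Gutowski and Kozik~\cite{dgk} showed that the difference is unbounded already for complete bipartite graphs.

Several of the main methods for bounding $\chi_\ell$ are known to bound $\chi_P$ as well. This is so for the kernel method~\cite{schauz1} and for the Combinatorial Nullstellensatz~\cite{schauz2}. Laso\'n and Lubawski~\cite{ll} proved the on-line version of Seymour's list coloring theorem for matroids, and B\'erczi, Chandrasekaran, Chekuri, Liu and Ravi~\cite{bcclr} recently treated intersections of matroids.

\subsection{The local lemma}

The Lov\'asz local lemma was devised for bounding the chromatic number of a hypergraph in terms of its degrees. Applied to a uniformly random choice from the lists, its usual symmetric form gives the following.

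\begin{theorem}[Erd\H{o}s--Lov\'asz~\cite{el}]\label{thm:EL}
If $\ch$ is an $r$-graph of maximum degree $\Delta$, where $r\ge2$, then
\[\chi_\ell(\ch)\le\big\lceil(er\Delta)^{1/(r-1)}\big\rceil.\]
\end{theorem}

Many other coloring theorems are proved in the same way. Wanless and Wood~\cite{ww} give a common framework for them. These proofs do not supply a strategy for Painter. Lister chooses his offers after seeing her earlier moves, so events on disjoint sets of vertices need not be independent. The difficulty is a real one.

\begin{example}\label{ex:tournament}
Play on the complete graph with $2^k$ vertices. Lister splits the vertices into pairs and offers each pair a color of its own. Painter must refuse a vertex in each pair. Lister keeps one refused vertex from each pair and repeats. After $k$ stages some vertex has been refused $k$ times, although every color was offered to just two vertices.

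Compare this with lists of size $k$, given in advance, in which every color appears at most twice. Each color then defines one bad event, of probability at most $k^{-2}$, that depends on at most $2k-2$ others. For $k\ge5$ the local lemma yields a coloring.
\end{example}

This raises the following question.

\begin{problem}\label{prob:main}
Does $\chi_P(\ch)=O(\Delta^{1/(r-1)})$ hold for $r$-graphs of maximum degree $\Delta$? More generally, do the bounds given by the local lemma for avoiding a fixed family of patterns have on-line versions?
\end{problem}

As far as we know, this has been open even for $r=3$, though we know of no place where it is formally posed. The general bounds we are aware of are linear in $\Delta$ for fixed $r$. Greedy play gives $\Delta+1$. The polynomials that have been attached to hypergraphs in~\cite{rw,schauz2} have one factor for each edge. For a $\Delta$-regular $r$-graph their degree is therefore at least $\Delta|V|/r$, and they cannot give a bound below $\Delta/r$.

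\section{Preview}

We answer the first question of Problem~\ref{prob:main} in the affirmative. By Theorem~\ref{thm:uniform}, an $r$-graph of maximum degree $\Delta$ satisfies
\[\chi_P(\ch)\le\big\lceil(er^2\Delta)^{1/(r-1)}\big\rceil .\]
So, in comparison with Theorem~\ref{thm:EL}, playing on-line costs no more than multiplying the degree by $r$.

The second question is answered by Theorem~\ref{thm:main}, a local lemma for the painting game. In it the probability of an obstacle is replaced by its \emph{weight}, a normalized dimension. The weight of a pattern is at most the product of its block sizes times the probability that a random $k$-coloring hits it.

The proof has two steps. In Section~\ref{sec:tool} we show that Painter wins if there is a non-zero polynomial, of small degree in each variable, that vanishes on all forbidden colorings. This is an elementary variant of a theorem of Schauz~\cite{schauz2}. In Section~\ref{sec:rank} we prove that such a polynomial exists by counting dimensions. The count is a form of the quantum local lemma of Ambainis, Kempe and Sattath~\cite{aks}. What is new is the link between the two. It produces polynomials of far smaller degree than products over the edges.

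The remaining sections contain the applications. Section~\ref{sec:uniform} treats proper colorings of hypergraphs. In Section~\ref{sec:balanced} we show that for fixed $k$ Painter can keep every color to $r/k+O(\sqrt{r\log(r\Delta)})$ vertices of each edge (Theorem~\ref{thm:balanced}). Section~\ref{sec:graphs} deals with graphs of maximum degree $\Delta$. There we obtain the on-line bounds $O(\Delta^{3/2})$ for star coloring, $O(\Delta^{4/3})$ for acyclic coloring, $O(\Delta)$ for acyclic edge coloring and $(2+o(1))\Delta^2$ for nonrepetitive coloring. We end with an on-line list version of Thue's theorem (Theorem~\ref{thm:thue}).

\section{An algebraic tool}\label{sec:tool}

Fix $k:V\to\{1,2,\dots\}$, and take a variable $x_v$ for each $v\in V$. For $U\subseteq V$ let $F(U)$ be the vector space of polynomials over $\Q$ in the variables $x_v$, $v\in U$, that have degree less than $k(v)$ in each $x_v$. Thus
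\[\dim F(U)=\prod_{v\in U}k(v).\]
A coloring is a point of $\Q^V$, so members of $F(V)$ can be evaluated at colorings.

\begin{definition}
A \emph{$k$-certificate} for a family $\A$ of obstacles is a non-zero polynomial $P\in F(V)$ such that $P(\phi)=0$ for every coloring $\phi$ that hits a member of $\A$.
\end{definition}

We let Painter attend to a graph at the same time. This will save colors in the applications.

\begin{lemma}\label{lem:strategy}
Suppose that $\A$ has a $k$-certificate, and let $G$ be a $d$-degenerate graph on $V$. Then Painter wins the game on $\A\cup E(G)$ with the function $k+d$. In particular, she wins the game on $\A$ with the function $k$.
\end{lemma}

\begin{proof}
Let $P$ be the certificate, and order $V$ so that every vertex has at most $d$ earlier neighbors in $G$. At any moment let $Q$ denote the polynomial obtained from $P$ by substituting the colors assigned so far. In round $i$ Painter goes through $X_i$ in the fixed order, updating $Q$ after each vertex. She refuses $v$ if
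\begin{enumerate}[(a)]
\item an earlier neighbor of $v$ in $G$ has the color $i$, or
\item the substitution $x_v=i$ turns $Q$ into the zero polynomial.
\end{enumerate}
Otherwise she gives $v$ the color $i$. By (b), $Q$ is never the zero polynomial.

Every vertex is colored at most once, so $v$ is refused at most $d$ times for reason (a). Suppose that it is refused $k(v)$ times for reason (b), and consider $Q$ at the last of these times. A polynomial that vanishes identically at $x_v=i$ still does so after values are substituted for other variables. So $Q$, viewed as a polynomial in $x_v$ over the ring of polynomials in the other variables, has $k(v)$ distinct roots. This is impossible, since that ring is an integral domain and $Q$ is non-zero of degree less than $k(v)$ in $x_v$.

Hence each $v$ is refused at most $k(v)+d-1$ times, and the game ends with a coloring $\phi$ of all of $V$. By (a), $\phi$ is proper for $G$. At the end $Q$ is the constant $P(\phi)$. Thus $P(\phi)\neq0$, and $\phi$ avoids $\A$.
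\end{proof}

\begin{remark}
When $G$ has no edges, the strategy defeats a stronger Lister. He may offer any rational color to one vertex at a time, and may return to colors used long before, provided he never offers the same color twice to the same vertex.
\end{remark}

\section{Rank and the existence of certificates}\label{sec:rank}

\subsection{The weight of an obstacle}

\begin{definition}
The \emph{rank} of an obstacle $A$ is the dimension of the space of functions $\{P|_{Z_A}\mid P\in F(S_A)\}$. Its \emph{weight} is
\[p(A)=\frac{\rank(A)}{\dim F(S_A)}.\]
\end{definition}

Both depend on $k$. The rank is the number of independent linear conditions that vanishing on $Z_A$ imposes on a member of $F(S_A)$.

\begin{observation}\label{ob:pattern}
If $k$ is constant and $A$ is a pattern with blocks $B_1,\dots,B_b$, then
\[p(A)\le k^{-|S_A|}\prod_{i=1}^b\big(|B_i|(k-1)+1\big)\le k^{\,b-|S_A|}\prod_{i=1}^b|B_i|.\]
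\end{observation}

\begin{proof}
Restricting to $Z_A$ means replacing all the variables of $B_i$ by a single variable $y_i$, for each $i$. The result has degree at most $|B_i|(k-1)$ in $y_i$.
\end{proof}

Note that $k^{\,b-|S_A|}$ is the probability that a uniformly random $k$-coloring hits $A$.

\subsection{An on-line local lemma}

\begin{theorem}\label{thm:main}
Let $\A$ be a family of obstacles. Suppose that there are positive numbers $\theta_v$, $v\in V$, such that for every $v\in V$
\begin{equation}\label{eq:condition}
\theta_v+\sum_{A\in\A:\ v\in S_A}p(A)\prod_{u\in S_A\setminus\{v\}}\theta_u^{-1}\le1.
\end{equation}
Then $\A$ has a $k$-certificate. Consequently, Painter wins the game on $\A$ with the function $k$.
\end{theorem}

That a local lemma holds for relative dimensions of subspaces was discovered in~\cite{aks}. We give a direct proof of the form we need. Its induction is modeled on the counting arguments of Rosenfeld~\cite{rosenfeld} and of Wanless and Wood~\cite{ww}.

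For $U\subseteq V$ let $W(U)$ be the space of those $P\in F(U)$ that vanish at every $\phi\in\Q^U$ hitting an obstacle $A\in\A$ with $S_A\subseteq U$. The certificates are the non-zero members of $W(V)$. Let
\[D(U)=\frac{\dim W(U)}{\dim F(U)}.\]
Supports are non-empty, so $D(\emptyset)=1$.

\begin{lemma}\label{lem:recursion}
If $v\in U\subseteq V$, then
\[D(U)\ge D(U\setminus\{v\})-\sum_{A\in\A:\ v\in S_A\subseteq U}p(A)\,D(U\setminus S_A).\]
\end{lemma}

\begin{proof}
Let $T\subseteq F(U)$ consist of the polynomials $\sum_{0\le j<k(v)}x_v^jP_j$ with all $P_j$ in $W(U\setminus\{v\})$. Then
\[\dim T=k(v)\dim W(U\setminus\{v\}).\]
Every member of $T$ vanishes at all $\phi\in\Q^U$ that hit an obstacle supported in $U\setminus\{v\}$. It remains to impose the conditions coming from the obstacles $A$ with $v\in S_A\subseteq U$.

Fix such an $A$, and let $\rho=\rank(A)$. The evaluations at the points of $Z_A$ are linear functionals on $F(S_A)$, and they span a space of dimension $\rho$. Choose $z_1,\dots,z_\rho\in Z_A$ whose evaluations form a basis of this space. A member of $F(S_A)$ that vanishes at these points vanishes on all of $Z_A$.

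For $P\in T$, let $P(z_j,\cdot)\in F(U\setminus S_A)$ be the result of substituting $z_j$ for the variables of $S_A$. An obstacle supported in $U\setminus S_A$ is supported in $U\setminus\{v\}$, so $P$ vanishes wherever that obstacle is hit, whatever the values on $S_A$ are. Therefore $P(z_j,\cdot)\in W(U\setminus S_A)$, and we have a linear map
\[T\to W(U\setminus S_A)^{\rho},\qquad P\mapsto\big(P(z_1,\cdot),\dots,P(z_\rho,\cdot)\big).\]
Its kernel $T_A$ has codimension at most $\rho\dim W(U\setminus S_A)$ in $T$. If $P\in T_A$ and $y\in\Q^{U\setminus S_A}$, then $P(\cdot,y)\in F(S_A)$ vanishes at $z_1,\dots,z_\rho$, and hence on $Z_A$. So $P$ vanishes wherever $A$ is hit.

It follows that a member of $T$ lying in all the spaces $T_A$ belongs to $W(U)$. Thus
\[\dim W(U)\ge k(v)\dim W(U\setminus\{v\})-\sum_{A\in\A:\ v\in S_A\subseteq U}\rank(A)\dim W(U\setminus S_A).\]
Dividing by $\dim F(U)$ gives the lemma.
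\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show by induction on $|U|$ that
\begin{equation}\label{eq:ratio}
D(U)\ge\theta_v\,D(U\setminus\{v\})\qquad\text{for all } v\in U.
\end{equation}
Let $v\in S_A\subseteq U$. Remove the vertices of $S_A\setminus\{v\}$ from $U\setminus\{v\}$ one at a time, applying the induction hypothesis at each step. This gives
\[D(U\setminus S_A)\le D(U\setminus\{v\})\prod_{u\in S_A\setminus\{v\}}\theta_u^{-1}.\]
When $|U|=1$ no removal is needed, so this case is covered as well. By Lemma~\ref{lem:recursion} and~\eqref{eq:condition},
\[D(U)\ge D(U\setminus\{v\})\Big(1-\sum_{A\in\A:\ v\in S_A}p(A)\prod_{u\in S_A\setminus\{v\}}\theta_u^{-1}\Big)\ge\theta_v\,D(U\setminus\{v\}),\]
which is~\eqref{eq:ratio}. Hence $D(V)\ge\prod_{v\in V}\theta_v>0$, and a certificate exists. The last assertion follows from Lemma~\ref{lem:strategy}.
\end{proof}

From now on $k$ is constant and all $\theta_v$ are equal to one number $\theta$. Condition~\eqref{eq:condition} then reads
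\begin{equation}\label{eq:uniformcondition}
\sum_{A\in\A:\ v\in S_A}p(A)\,\theta^{\,1-|S_A|}\le1-\theta\qquad\text{for all }v\in V.
\end{equation}

\begin{corollary}\label{cor:symmetric}
Let $r\ge2$. Suppose that every obstacle in $\A$ has weight at most $p$ and support of size at most $r$, and that every vertex lies in the supports of at most $\Delta$ obstacles. If $epr\Delta\le1$, then $\A$ has a $k$-certificate.
\end{corollary}

\begin{proof}
Take $\theta=1-1/r$. Then $\theta^{1-r}<e$, so the left side of~\eqref{eq:uniformcondition} is at most $ep\Delta\le1/r$.
\end{proof}

\section{Bounding $\chi_P$ for uniform hypergraphs}\label{sec:uniform}

\begin{theorem}\label{thm:uniform}
Let $r\ge2$, and let $\ch$ be an $r$-graph of maximum degree at most $\Delta$. If $k^{r-1}\ge er^2\Delta$, then $\ch$ has a $k$-certificate. Hence
\[\chi_P(\ch)\le\big\lceil(er^2\Delta)^{1/(r-1)}\big\rceil.\]
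Moreover, $\chi_P(\ch)\le\lceil5\Delta^{1/(r-1)}\rceil$.
\end{theorem}

\begin{proof}
By Observation~\ref{ob:pattern} every edge has weight at most $rk^{1-r}$. The first two assertions now follow from Corollary~\ref{cor:symmetric} and Lemma~\ref{lem:strategy}. For $r\ge3$ the third follows from $er^2\le5^{r-1}$. For $r=2$ it follows from the greedy bound $\Delta+1$.
\end{proof}

\begin{example}[sharpness up to the constant]
The complete $r$-graph on $n\ge r$ vertices has maximum degree $\Delta=\binom{n-1}{r-1}\le\big(\frac{en}{r-1}\big)^{r-1}$. A color class has at most $r-1$ vertices, so even an ordinary proper coloring needs at least $\frac{n}{r-1}\ge\frac1e\Delta^{1/(r-1)}$ colors.
\end{example}

For $k=2$ the first bound of Observation~\ref{ob:pattern} is $(r+1)2^{-r}$. With Corollary~\ref{cor:symmetric} this gives the following.

\begin{corollary}
If $r\ge2$ and $\ch$ is an $r$-graph of maximum degree at most $\frac{2^r}{er(r+1)}$, then $\chi_P(\ch)\le2$.
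\end{corollary}

The full form of Lemma~\ref{lem:strategy} allows us to add a graph whose degrees are arbitrarily large. We do not know a probabilistic proof of the resulting bound even for $\chi_\ell$.

\begin{corollary}\label{cor:mixed}
Let $r\ge3$. If $\ch$ is an $r$-graph of maximum degree at most $\Delta$ and $G$ is a $d$-degenerate graph on the same vertices, then
\[\chi_P(\ch\cup E(G))\le d+\big\lceil5\Delta^{1/(r-1)}\big\rceil.\]
\end{corollary}

The extra factor $r$ in Theorem~\ref{thm:uniform} comes from the rank of an edge. We do not expect the game itself to require it.

\begin{conjecture}
There is an absolute constant $C$ such that every $r$-graph $\ch$ of maximum degree $\Delta$, $r\ge2$, satisfies $\chi_P(\ch)\le\lceil(Cr\Delta)^{1/(r-1)}\rceil$.
\end{conjecture}

\section{Balanced colorings}\label{sec:balanced}

The local lemma is often applied to events of large deviation. These can have small weight too. Let $S=\{1,\dots,r\}$, and let $A_m$ be the obstacle with support $S$ that is hit when some color appears on at least $m$ vertices of $S$. By a \emph{word} we mean a member of $\{0,\dots,k-1\}^r$.

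\begin{lemma}\label{lem:words}
The weight $p(A_m)$ is at most the probability that a uniformly random word has a non-decreasing subsequence of length $m$.
\end{lemma}

The proof uses products of Vandermonde-type determinants, in the manner of Li and Li~\cite{lili}.

\begin{proof}
Let $a=(a_1,\dots,a_r)$ be a word with no such subsequence. For $1\le h\le m-1$ let $I_h$ be the set of positions $i$ such that the longest non-decreasing subsequence ending at $i$ has length $h$. These sets partition $S$, and $a$ is strictly decreasing on each of them. Let
\[P_a=\prod_{h=1}^{m-1}\det\big(x_i^{a_j}\big)_{i,j\in I_h}\in F(S),\]
where an empty determinant is $1$.

If $m$ of the variables take the same value, then two of them belong to the same $I_h$, and the corresponding matrix has two equal rows. So $P_a$ vanishes wherever $A_m$ is hit. In the lexicographic order with $x_1>\dots>x_r$ the leading monomial of the $h$th determinant is $\prod_{i\in I_h}x_i^{a_i}$. Hence that of $P_a$ is $\prod_{i\in S}x_i^{a_i}$, and the polynomials $P_a$ are linearly independent. They all lie in the kernel of the restriction to $Z_{A_m}$. Therefore $\rank(A_m)$ is at most $k^r$ minus their number, which is the number of the remaining words.
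\end{proof}

\begin{theorem}\label{thm:balanced}
Let $r\ge2$, let $\ch$ be an $r$-graph of maximum degree $\Delta$, and let
\[s=\sqrt{\frac r2\Big(\ln(er\Delta)+(k-1)\ln(r+1)\Big)}.\]
Refusing each vertex fewer than $k$ times, Painter can ensure that every color appears on fewer than $r/k+s$ vertices of each edge.
\end{theorem}

\begin{proof}
Let $m=\lceil r/k+s\rceil$, and place a copy of $A_m$ on each edge. A word with a non-decreasing subsequence of length $m$ agrees in at least $m$ positions with some non-decreasing word. There are at most $(r+1)^{k-1}$ non-decreasing words. The number of positions in which a random word agrees with a fixed one is binomial with parameters $r$ and $1/k$. By Hoeffding's inequality it is at least $r/k+s$ with probability at most $e^{-2s^2/r}$. So Lemma~\ref{lem:words} gives
\[p(A_m)\le(r+1)^{k-1}e^{-2s^2/r}=\frac1{er\Delta}.\]
Now apply Corollary~\ref{cor:symmetric} and Lemma~\ref{lem:strategy}.
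\end{proof}

The term $r/k$ cannot be lowered, since Lister may offer every color to all the uncolored vertices, and then only $k$ colors are used.

\section{Bounding $\chi_P$ for patterns in graphs}\label{sec:graphs}

In this section $G$ is a graph of maximum degree $\Delta$. We shall use the fact that a vertex lies on at most $\frac j2\Delta^{j-1}$ paths with $j\ge2$ vertices. Indeed, it can occupy any of $j$ positions, and each path is counted in both directions.

\subsection{Frugal, star and acyclic colorings}

A proper coloring of $G$ is \emph{$t$-frugal} if no color appears more than $t$ times in the neighborhood of a vertex. It is a \emph{star coloring} if no path on four vertices is $2$-colored, and it is \emph{acyclic} if no cycle is $2$-colored. A proper edge coloring is \emph{acyclic} if the edges of every cycle receive at least three colors. Each of these notions is defined by a family of patterns, and so has a paint number.

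The classical bounds, all obtained from the local lemma, are $O(\Delta+\Delta^{1+1/t}/t)$ for frugal colorings~\cite{hmr}, $O(\Delta^{3/2})$ for star colorings~\cite{frr}, and $O(\Delta^{4/3})$ and $O(\Delta)$ for acyclic vertex and edge colorings~\cite{amr}. They are known to be sharp up to logarithmic factors at most. All four hold on-line.

\begin{theorem}\label{thm:graphs}
The paint number of $G$ is at most
\begin{enumerate}[(i)]
\item $\Delta+\lceil14\Delta^{1+1/t}/t\rceil$ for $t$-frugal coloring, where $t\ge2$;
\item $\Delta+\lceil9\Delta^{3/2}\rceil$ for star coloring;
\item $11\Delta^{4/3}+\Delta+1$ for acyclic coloring;
\item $11\Delta-2$ for acyclic edge coloring.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $\ch$ consist of the $(t+1)$-sets that are contained in a neighborhood. Its maximum degree is at most $\Delta\binom{\Delta-1}{t}\le\Delta(e\Delta/t)^t$. Since $G$ is $\Delta$-degenerate and $5e<14$, the bound follows from Corollary~\ref{cor:mixed}.

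In each of the other parts we verify~\eqref{eq:uniformcondition} for a family of patterns, with weights bounded by Observation~\ref{ob:pattern}. Theorem~\ref{thm:main} then gives a $k$-certificate, and we apply Lemma~\ref{lem:strategy} with a suitable graph.

(ii) For each path $v_1v_2v_3v_4$ take the pattern with blocks $\{v_1,v_3\}$ and $\{v_2,v_4\}$. It has weight at most $4k^{-2}$. With $k=\lceil9\Delta^{3/2}\rceil$ and $\theta=3/4$, the left side of~\eqref{eq:uniformcondition} is at most
\[2\Delta^3\cdot\frac4{k^2}\cdot\frac{64}{27}\le\frac{512}{2187}<\frac14.\]
Apply Lemma~\ref{lem:strategy} with the graph $G$.

(iii) Following~\cite{amr}, call a pair of vertices \emph{special} if it has more than $\Delta^{2/3}$ common neighbors. Let $G'$ be obtained from $G$ by joining all special pairs. At most $\Delta^2$ paths with two edges start at a given vertex, so $G'$ has maximum degree at most $\Delta+\Delta^{4/3}$. We use two kinds of patterns.

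For each $4$-cycle $v_1v_2v_3v_4$ of $G$ in which neither $\{v_1,v_3\}$ nor $\{v_2,v_4\}$ is special, take the pattern with these two blocks. Its weight is at most $4k^{-2}$, and a vertex lies on at most $\frac12\Delta^2\cdot\Delta^{2/3}$ such cycles. For each path $v_1\dots v_5$ of $G$, take the pattern with blocks $\{v_1,v_3,v_5\}$ and $\{v_2,v_4\}$. Its weight is at most $6k^{-3}$.

With $k=\lceil10\Delta^{4/3}\rceil$ and $\theta=1/2$, the left side of~\eqref{eq:uniformcondition} is at most
\[\frac{\Delta^{8/3}}2\cdot\frac4{k^2}\cdot8+\frac{5\Delta^4}2\cdot\frac6{k^3}\cdot16\le0.16+0.24<\frac12.\]
Apply Lemma~\ref{lem:strategy} with the graph $G'$. The resulting coloring is proper, so a $2$-colored cycle of $G$ would be even, with alternating colors. If its length were $4$, then its diagonals would be monochromatic, hence not special, and a pattern of the first kind would be hit. If it were longer, a pattern of the second kind would be hit.

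(iv) Here the ground set is $E(G)$. For each cycle of length $2\ell\ge4$ take the pattern whose blocks are the two perfect matchings of the cycle. Its weight is at most $\ell^2k^{2-2\ell}$, and an edge lies on at most $\Delta^{2\ell-2}$ cycles of this length. Let $k=9\Delta$, $\theta=1/2$ and $z=4/81$. The left side of~\eqref{eq:uniformcondition} is at most
\[2\sum_{\ell\ge2}\ell^2z^{\ell-1}=2\Big(\frac{1+z}{(1-z)^3}-1\Big)<0.45.\]
Apply Lemma~\ref{lem:strategy} with the line graph of $G$, which is $(2\Delta-2)$-degenerate.
\end{proof}

\subsection{Nonrepetitive colorings}

The \emph{repetition} on a path $v_1\dots v_{2\ell}$ is the pattern with blocks $\{v_i,v_{\ell+i}\}$, $1\le i\le\ell$. A coloring of $G$ is \emph{nonrepetitive} if it avoids all repetitions. Alon, Grytczuk, Ha{\l}uszczak and Riordan~\cite{aghr} proved that $O(\Delta^2)$ colors suffice and that $\Omega(\Delta^2/\log\Delta)$ may be needed. Dujmovi\'c, Joret, Kozik and Wood~\cite{djkw} showed that lists of size $(1+o(1))\Delta^2$ suffice. Our on-line bound is twice theirs.

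\begin{theorem}
The paint number of $G$ for nonrepetitive coloring is at most $\lceil2\Delta^2(1+\Delta^{-1/3})^4\rceil$.
\end{theorem}

\begin{proof}
Let $k$ be the stated number, $\epsilon=\Delta^{-1/3}$ and $\theta=1/(1+\epsilon)$. Put
\[y=\frac{2\Delta^2}{k\theta^2}\le(1+\epsilon)^{-2}.\]
A repetition on $2\ell$ vertices has weight at most $(2/k)^\ell$, and a vertex lies in at most $\ell\Delta^{2\ell-1}$ of them. So the left side of~\eqref{eq:uniformcondition} is at most
\[\frac\theta\Delta\sum_{\ell\ge1}\ell y^\ell=\frac\theta\Delta\cdot\frac y{(1-y)^2}\le\frac\theta\Delta\cdot\frac{(1+\epsilon)^2}{\epsilon^2(2+\epsilon)^2}\le\frac\theta{\Delta\epsilon^2}=\theta\epsilon=1-\theta.\]
Theorem~\ref{thm:main} completes the proof.
\end{proof}

Thue~\cite{thue} proved that paths have nonrepetitive $3$-colorings, and Grytczuk, Przyby{\l}o and Zhu~\cite{gpz} proved that lists of size $4$ suffice. Lists of size $4$ also suffice when the vertices arrive from left to right, each with its whole list. This follows from work of Kozik and Micek, see~\cite[Section 3]{kz}. In the painting game, by contrast, Lister may move about the path at will, and Painter sees the lists one color at a time.

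\begin{theorem}\label{thm:thue}
The paint number of a path for nonrepetitive coloring is at most $8$.
\end{theorem}

\begin{proof}
Let the vertices be $1,\dots,n$ in their natural order. Let $\A$ consist of the repetitions on $2\ell\ge6$ vertices, and let $k=6$. By the first bound of Observation~\ref{ob:pattern}, such a repetition has weight at most $(11/36)^\ell$.

Write $D_j=D(\{1,\dots,j\})$, so that $D_0=1$. Within $\{1,\dots,j\}$, the vertex $j$ lies on at most one path with $2\ell$ vertices, and deleting this path leaves $\{1,\dots,j-2\ell\}$. So Lemma~\ref{lem:recursion} gives
\[D_j\ge D_{j-1}-\sum_{3\le\ell\le j/2}\Big(\frac{11}{36}\Big)^\ell D_{j-2\ell}.\]
We claim that $D_j\ge\frac56D_{j-1}$ for all $j\ge1$. If this holds for the smaller indices, then $D_{j-2\ell}\le(6/5)^{2\ell-1}D_{j-1}$, and therefore
\[D_j\ge D_{j-1}\Big(1-\frac56\sum_{\ell\ge3}\Big(\frac{11}{25}\Big)^\ell\Big)=D_{j-1}\Big(1-\frac56\cdot\frac{1331}{8750}\Big)\ge\frac56D_{j-1}.\]
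Thus $D_n>0$, and $\A$ has a $6$-certificate.

The graph joining the vertices at distance $1$ or $2$ on the path is $2$-degenerate, and its proper colorings avoid the repetitions on two and on four vertices. Lemma~\ref{lem:strategy}, applied with this graph, gives the bound $6+2$.
\end{proof}

We do not expect $8$ to be optimal. Nor are our strategies efficient, since a certificate may have exponentially many terms.

\begin{problem}
Does Painter have a polynomial-time strategy that wins on $r$-graphs of maximum degree $\Delta$ with $k=O(\Delta^{1/(r-1)})$?
\end{problem}

\end{document}
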